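\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathcal S}
\newcommand{\mF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Conservation laws with trapping hysteresis]{On the Cauchy problem for a conservation law with trapping hysteresis and non-monotone flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu+\partial_xf(u,m)=0$, where $m$ is the largest value taken so far by $u$ at the point $x$. It describes two-phase flow with residual trapping, and under gravity the flux is not monotone. For Lipschitz fluxes with non-flat scanning curves and arbitrary data of bounded variation, we prove that monotone finite volume schemes converge, along subsequences, to a global weak solution. The limit of the discrete memories may exceed the running maximum of the limit. We show that this happens only through overshoot shocks, which consist of two admissible fronts with the same position and speed. Explicit conditions on the flux exclude such shocks and give a global entropy solution with the exact memory law. An example shows that, without a condition on the flux, overshoot does occur in the limit.
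\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Carbon dioxide injected into an aquifer rises through the brine, and the water flowing back behind the plume leaves part of the gas in the pores as immobile bubbles. This residual trapping is one of the main storage mechanisms \cite{Juanes}. The trapped amount, and with it the permeability to the gas, depends on the largest saturation that the rock has experienced. The laws of Land \cite{Land} and Killough \cite{Killough} are the usual description of this effect. In a homogeneous column without capillary pressure, the gas saturation $u$ then solves
\begin{equation}\label{eq}
\partial_tu+\partial_xf(u,m)=0,\qquad m(t,x)=m_0(x)\vee\sup_{0\le s\le t}u(s,x).
\end{equation}
The graphs of $f(\cdot,m)$ are called scanning curves. Under gravity they are bell-shaped. Waves therefore travel in both directions and resonate with the stationary discontinuities of $m$.

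Riemann problems and travelling waves for hysteretic fluxes have been studied in detail, see \cite{Furati,Plohr,CorliFan,Mitra}. A Godunov-type scheme for gravity segregation was proposed in \cite{Schaerer}. For general data, existence is known under additional structure. Fan and Shu \cite{FanShu} treat a traffic model whose flux is monotone, so that all moving waves have the same direction. Another line of work places the hysteresis in the accumulation term \cite{Visintin,PS,BM}; the recent paper \cite{GM} proves well-posedness for a play operator and a convex flux. There the scanning curves are translates of one another and an $L^1$-stability estimate holds. This structure is lost under gravity, because the mobility of water depends on the total gas saturation and not only on its mobile part. Finally, in \cite{ABS} the flux switches between two curves according to the sign of $\partial_xu$, with no scanning curves in between. We know of no existence result for \eqref{eq} with a general non-monotone flux beyond Riemann data.

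Two obstacles have to be faced. First, the equation has no evident comparison principle, and resonance prevents the usual bound on the variation of $u$. Second, the running maximum is not continuous under strong $L^1$ convergence: a thin travelling spike disappears in the limit, but leaves its mark on the memory.

We prove that, for all data of bounded variation and without any monotonicity or convexity of $f$, monotone schemes converge along subsequences to a \emph{generalised solution} (Theorem~\ref{thmgen}). Its memory obeys the law in \eqref{eq} except at \emph{overshoot shocks}. At such a shock the saturation rises and falls again through two superposed fronts, each satisfying the conditions of Rankine--Hugoniot and Oleinik. They are zero-width versions of the overshoot profiles studied in \cite{HS}. If the flux admits no such pair of fronts, the limit is an entropy solution of \eqref{eq} itself (Theorem~\ref{thmmain}). This covers, for instance, strictly trapping fluxes whose scanning curves are strictly concave where they decrease. Proposition~\ref{example} shows that overshoot can arise from fixed, piecewise constant data.

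The main tool is the maximum of the discrete solution over a window of time. Although the scheme does not preserve order, this maximum is a subsolution of a scheme with frozen memory. This one inequality gives both compactness and the structure of the shocks.

Several other ingredients are borrowed. The estimate in time uses the lemma of Crandall and Tartar \cite{CT}, and the compactness lemma is a variant of the singular mapping method \cite{Temple,Towers}. The bound on the variation of $m$ has an analogue for the heat maximal function \cite{CS}. Limit memories which may exceed the true one are familiar in cohesive fracture \cite{DZ,CagT}. For a cohesive interface, Bonetti, Cavaterra, Freddi and Riva \cite{BCFR} identify the two by proving regularity in time and showing that the limit memory cannot grow while it lies above the current state. Proposition~\ref{formula} uses this argument. Their evolutions are continuous in time, whereas here most of the work concerns the jumps.

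Section~\ref{s1} contains the assumptions and the two notions of solution. In Section~\ref{s2} we introduce the schemes and prove compactness. Section~\ref{s3} derives the shock conditions and the existence of generalised solutions, also by vanishing viscosity. Section~\ref{s4} identifies the memory and presents the example. Two facts on traces are collected in the Appendix.

\section{Formulation of the Model}\label{s1}
We write $a\vee b$ and $a\wedge b$ for maximum and minimum, $\TV$ for the total variation in space, and $Q=(0,\infty)\times\R$. If $v(\cdot,x)$ has locally bounded variation, $v^\pm(t,x)$ denote its one-sided limits \emph{in time}.

\subsection{States and data}
The trapped saturation is a function $\rho\colon[0,1]\to[0,1]$ with $\rho(0)=0$, such that $\rho(m)$ and $m-\rho(m)$ are non-decreasing. Examples are Land's function $m/(1+cm)$, $c>0$, and $\rho\equiv0$. The admissible states and data are
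\begin{equation}\label{data}
\mS=\{(u,m):\ \rho(m)\le u\le m\le1,\ m\ge0\},\qquad (u_0,m_0)\colon\R\to\mS,\quad \TV(u_0)+\TV(m_0)<\infty.
\end{equation}
We take the data right-continuous and set $\bar m=\sup m_0$. The true memory of a function $u$ is
\[
\widehat m(t,x)=m_0(x)\vee\sup_{0\le s\le t}u^+(s,x).
\]

\subsection{The flux}
The flux is given for $0\le u\le m\le1$, and we extend it to $[0,1]^2$ by
\[
f(u,m)=f(u,u\vee m).
\]
Thus $f(\cdot,m)$ is the flux seen when the saturation moves monotonically away from a state with memory $m$. Throughout the paper we assume:
\begin{itemize}
\item[(f1)] $f$ is Lipschitz, with constant $L$ in each variable, and $f(u,m)=0$ for $u\le\rho(m)$;
\item[(f2)] for every $m$, the map $f(\cdot,m)$ is not constant on any non-degenerate subinterval of $[\rho(m),m]$.
\end{itemize}
Two further conditions are used only in Section~\ref{s4}. They concern the values $p\le\bar m$ with $\rho(p)<p$:
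\begin{itemize}
\item[(f3)] $f(\kappa,p)<f(\kappa,\kappa)$ for all $\kappa<p$ close enough to $p$;
\item[(f4)] there is $\sigma\in[\rho(p),p]$ such that $f(\cdot,p)$ is non-decreasing on $[\rho(p),\sigma]$ and strictly concave on $[\sigma,p]$.
\end{itemize}
Condition (f3) says that trapping reduces the flux. Condition (f4) says that the scanning curves do not reach a convex decreasing tail.

\begin{rmk}[\textbf{Gravity Segregation}]\label{grav}
For counter-current flow $f=AB/(A+B)$, where $A(u,m)$ and $B(u)$ are the mobilities of gas and water. Take
\[
\rho(m)=rm,\qquad A=\frac{(u-rm)^+}{1-r},\qquad B=M(1-u),\qquad 0<r<1,\quad M>0.
\]
On $[rm,m]$ we have $\partial_u^2f=-2(B\,\partial_uA-AB')^2/(A+B)^3<0$. Moreover $A(\kappa,p)<A(\kappa,\kappa)$ for $0<\kappa<p$. Hence (f1)--(f4) hold for all data, although $f$ is not monotone. For power-law mobilities (f4) may fail at high saturations, but the results of Sections~\ref{s2} and \ref{s3} do not need it.
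\end{rmk}

\subsection{Entropy solutions}
Given two states $(u^\pm,m^\pm)$, a number $\omega\in\R$ and a level $p\ge u^-\vee u^+$, put $\Lambda(\kappa,\mu)=\kappa-\omega f(\kappa,\mu)$ and consider the conditions
\begin{equation}\label{O}
\begin{gathered}
\Lambda(u^-,m^-)=\Lambda(u^+,m^+)=:\ell,\\
\Lambda(\kappa,m^-)\ge\ell\ \text{ for }\kappa\in[u^-,p],\qquad
\Lambda(\kappa,m^+)\le\ell\ \text{ for }\kappa\in[u^+,p].
\end{gathered}
\end{equation}
The first is the Rankine--Hugoniot relation for the speed $1/\omega$. The others are Oleinik's chord conditions along the path which rises from $u^-$ to $p$ and then descends to $u^+$. If $p=u^-\vee u^+$, the path is monotone.

\begin{defi}\label{defent}
A pair $(u,m)\in C([0,\infty);L^1_{\rm loc}(\R))^2$ is an \textbf{entropy solution} if:
\begin{itemize}
\item[(RE)] it takes values in $\mS$, $m\in BV_{\rm loc}(Q)$, and for a.e.\ $x$ the function $u(\cdot,x)$ has locally bounded variation and $m(\cdot,x)$ is non-decreasing;
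\item[(CL)] $\partial_tu+\partial_xf(u,m)=0$ in $\mathcal D'(Q)$, and $(u,m)(0)=(u_0,m_0)$;
\item[(ME)] $m^+(\cdot,x)=\widehat m(\cdot,x)$ for a.e.\ $x$;
\item[(SH)] for every $C^1$ curve $t=\tau(x)>0$ and a.e.\ $x$, the traces $(u^\pm,m^\pm)(\tau(x),x)$ satisfy \eqref{O} with $\omega=\tau'(x)$ and $p=u^-\vee u^+$;
\item[(VI)] let $\partial_xW=u$ and $\partial_tW=-f(u,m)$. Let $R=(a,b)\times J\subset Q$ be an open rectangle, with $m_0\ge c_1$ in $J$ and $m\le c_2$ a.e.\ in $R$, where $c_1,c_2\in[0,1]$. If $\psi\in C^2$ and $W-\psi$ has a local maximum (minimum) at a point of $R$, then at that point $\partial_t\psi+f(\partial_x\psi,\mu)\le0$ ($\ge0$) for some $\mu\in[c_1,c_2]$.
\end{itemize}
\end{defi}
Condition (SH) governs the moving discontinuities, and (VI) also restricts the stationary ones. For $c_1=c_2$ it is the Hamilton--Jacobi form of Kru\v zkov's condition. If $f$ is non-increasing in $m$, it excludes stationary expansion shocks.

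\begin{defi}\label{defgen}
The pair $(u,m)$ is a \textbf{generalised solution} if (ME) and (SH) are replaced by:
\begin{itemize}
\item[(ME')] for a.e.\ $x$, the non-atomic part of the measure $\partial_tm(\cdot,x)$ is concentrated on $\{t:u^+(t,x)=m^+(t,x)\}$;
\item[(SH')] for every $C^1$ curve $t=\tau(x)>0$ and a.e.\ $x$, the traces satisfy \eqref{O} with $\omega=\tau'(x)$ and some $p\ge u^-\vee u^+$ such that $m^+=m^-\vee p$.
\end{itemize}
A point at which $m^+>m^-\vee u^+$ is called an \textbf{overshoot}.
\end{defi}

\section{Discrete Approximation}\label{s2}
\subsection{Monotone schemes}
We consider Lipschitz numerical fluxes $\mF(u,m;u',m')$ on $[0,1]^4$ with the following properties:
\begin{itemize}
\item[(F1)] $\mF(u,m;u',m')=\mF(u,u\vee m;u',u'\vee m')$, and $\mF$ is non-decreasing in $u$ and non-increasing in $u'$;
\item[(F2)] $\mF(\kappa,m;\kappa,m')$ lies between $f(\kappa,m)$ and $f(\kappa,m')$;
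\item[(F3)] $\mF\le0$ if $u\le\rho(m)$, and $\mF\ge0$ if $u'\le\rho(m')$.
\end{itemize}

\begin{rmk}\label{exists}
Such a flux always exists. The function $g(u,m)=(u-\rho(u\vee m))^+$ is non-decreasing in $u$, and $|f|\le Lg$. Let $\mF$ be the median of
\[
-Lg(u',m'),\qquad \tfrac12\big(f(u,m)+f(u',m')\big)-\tfrac L2(u'-u),\qquad Lg(u,m).
\]
All three entries satisfy (F1), and (F3) is clear. For $u=u'$ the middle entry is the mean of $f(u,m)$ and $f(u,m')$. Truncation moves it towards one of these values without passing it, which gives (F2). In Remark~\ref{grav} one may also use the upstream mobility flux $A(u,m)B(u')/(A(u,m)+B(u'))$, with $0/0=0$.
\end{rmk}

Let $L_1,L_2$ be the Lipschitz constants of $\mF$ in $u$ and $u'$. Choose a mesh size $h$ and a time step $\Delta t=\lambda h$, with $\lambda\le1$ and $\lambda(L_1+L_2)\le1$. For $v,\mu\in[0,1]^\Z$ define
\[
Z[v,\mu]_j=\mF(v_j,\mu_j;v_{j+1},\mu_{j+1}),\qquad H[v,\mu]_j=v_j-\lambda\big(Z[v,\mu]_j-Z[v,\mu]_{j-1}\big).
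\]
The scheme is
\begin{equation}\label{scheme}
(u^0_j,m^0_j)=(u_0,m_0)(jh),\qquad u^{n+1}=H[u^n,m^n],\qquad m^{n+1}=m^n\vee u^{n+1}.
\end{equation}
By (F1), (F2) and the choice of $\lambda$:
\begin{itemize}
\item[(H1)] $H[v,\mu]$ is order preserving in $v$;
\item[(H2)] $H[v,\mu]=H[v,\mu']$ whenever $v\vee\mu=v\vee\mu'$;
\item[(H3)] $|H[\kappa,\mu]_j-\kappa|\le\lambda L(|\mu_{j+1}-\mu_j|+|\mu_j-\mu_{j-1}|)$ for constant $\kappa$.
\end{itemize}
We put $w^n=u^{n+1}-u^n$. Since $\mF$ is Lipschitz, $\TV(Z[u^0,m^0])\le C_0$. Here and below, constants do not depend on $h$ or $\lambda$.

\begin{prop}[\textbf{Uniform Bounds}]\label{bounds}
For all $n$ and $j$:
\begin{itemize}
\item[(a)] $(u^n_j,m^n_j)\in\mS$ and $m^{n+1}_j\le m^n_{j-1}\vee m^n_j\vee m^n_{j+1}$;
\item[(b)] $\TV(m^n)\le\TV(m_0)$;
\item[(c)] $\sum_j|w^n_j|\le C_0\lambda$, that is, $\TV(Z[u^n,m^n])\le C_0$.
\end{itemize}
\end{prop}
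\begin{proof}
(a) We argue by induction. Let $c=m^n_{j-1}\vee m^n_j\vee m^n_{j+1}$. If we raise $u^n_{j-1},u^n_j,u^n_{j+1}$ to $c$, both fluxes become $f(c,c)$. Hence $u^{n+1}_j\le c$ by (H1). If instead we lower $u^n_j$ to $\rho(m^n_j)$, then $Z_j\le0\le Z_{j-1}$ by (F3). Hence $u^{n+1}_j\ge\rho(m^n_j)$. Since either $m^{n+1}_j=m^n_j$ or $m^{n+1}_j=u^{n+1}_j$, the new state is in $\mS$.

(b) Fix a level $c$. The set $\{j:m^n_j>c\}$ increases with $n$, and by (a) it only gains cells adjacent to it. Each maximal interval of its complement thus loses at most its end cells. So the number of edges between the set and its complement does not increase. Integrating in $c$ gives (b).

(c) If $v-v'$ is summable, then (H1) and the conservation form give
\[
\sum_j|H[v,\mu]_j-H[v',\mu]_j|\le\sum_j\big(H[v\vee v',\mu]_j-H[v\wedge v',\mu]_j\big)=\sum_j|v_j-v'_j|.
\]
By (H2) we have $u^{n+2}=H[u^{n+1},m^n]$, while $u^{n+1}=H[u^n,m^n]$. Therefore $\sum|w^{n+1}_j|\le\sum|w^n_j|$, and $\sum|w^0_j|\le C_0\lambda$.
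\end{proof}

For $k\le n$ we introduce the window maximum
\[
P^{k,n}_j=\max_{k\le i\le n}u^i_j.
\]
Note that $(P^{k,n}_j,m^n_j)\in\mS$, because $u^n\le P^{k,n}\le m^n$.

\begin{lemma}[\textbf{Window Inequality}]\label{window}
For $k\le n$,
\begin{equation}\label{win}
P^{k+1,n+1}\le H[P^{k,n},m^k]=H[P^{k,n},m^n].
\end{equation}
Moreover $\TV(Z[P^{k,n},m^n])\le C$.
\end{lemma}
\begin{proof}
For $k\le i\le n$ we have $m^i\vee P^{k,n}=m^n$. By (H2), $H[P^{k,n},m^i]$ does not depend on $i$. By (H1), it bounds $u^{i+1}=H[u^i,m^i]$ from above. This proves \eqref{win}.

Let $Z=Z[P^{k,n},m^n]$. Since $u^k\le u^{k+1}+|w^k|$, inequality \eqref{win} gives
\[
\lambda(Z_j-Z_{j-1})\le P^{k,n}_j-P^{k+1,n+1}_j\le|w^k_j|.
\]
The positive variation of $Z$ is thus at most $C_0$. As $Z$ is bounded, so is its total variation.
\end{proof}

\subsection{Compactness}
Sequences are identified with step functions on the cells $[jh,(j+1)h)$.

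\begin{lemma}\label{compact}
Let $(v^\nu,\mu^\nu)$ be $\mS$-valued sequences on meshes of size $h_\nu$, and let $Z^\nu=Z[v^\nu,\mu^\nu]$. If $\sup|Z^\nu|+\TV(Z^\nu)+\TV(\mu^\nu)\le C$, then a subsequence of $v^\nu$ converges at every point of $\R$.
\end{lemma}
\begin{proof}
Drop the index $\nu$ and fix $\kappa\in[0,1]$. Put $d_j=Z_j-f(\kappa,\mu_j)$, $\chi_j=\mathbf 1_{\{v_j>\kappa\}}$ and $q_j=\chi_jd_j$. Then
\[
q_{j+1}-q_j=\chi_{j+1}(d_{j+1}-d_j)+(\chi_{j+1}-\chi_j)d_j.
\]
If $v_j\le\kappa<v_{j+1}$, then (F1) and (F2) give $d_j\le L|\mu_{j+1}-\mu_j|$. If $v_{j+1}\le\kappa<v_j$, they give $-d_j\le L|\mu_{j+1}-\mu_j|$. So the positive variation of $q$ is at most $\TV(d)+L\TV(\mu)$. Since $q$ is bounded, $\TV(q)\le C$.

By Helly's theorem we may assume that $\mu^\nu$, $Z^\nu$ and, for each rational $\kappa$, the function $q^\nu$ converge everywhere. Fix $x$, and let $\mu$ and $Z$ be the limits of $\mu^\nu(x)$ and $Z^\nu(x)$. Suppose that the interval $(\liminf v^\nu(x),\limsup v^\nu(x))$ is not empty. It is contained in $[\rho(\mu),\mu]$. For rational $\kappa$ in it, both $0$ and $Z-f(\kappa,\mu)$ are cluster points of $q^\nu(x)$, so they coincide. Thus $f(\cdot,\mu)$ is constant on the interval, contrary to (f2).
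\end{proof}

Now let $h_\nu\to0$. Denote by $(u^\nu,m^\nu)$ the function equal to $(u^n,m^n)$ for $t\in[n\Delta t,(n+1)\Delta t)$, and set $P^\nu(a,b,x)=\max_{a\le t\le b}u^\nu(t,x)$.

\begin{prop}\label{limits}
Along a subsequence, $P^\nu(a,b,\cdot)\to P(a,b,\cdot)$ in $L^1_{\rm loc}(\R)$ for all $0\le a\le b$, and pointwise if $a,b$ are rational. The limit is Lipschitz in $(a,b)$ for the $L^1$ distance. The functions
\[
u(t)=P(t,t),\qquad m(t)=m_0\vee P(0,t)
\]
are the limits of $u^\nu(t)$ and $m^\nu(t)$. They take values in $\mS$, satisfy (CL), and
\begin{equation}\label{est}
\begin{gathered}
m\le\bar m,\qquad \TV(m(t))\le\TV(m_0),\qquad \TV(f(u,m)(t))\le C_0,\\
\|u(t)-u(s)\|_{L^1}\le C_0|t-s|.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
For rational $a,b$ we apply Lemmas~\ref{window} and \ref{compact} and a diagonal argument. Next, $|P^{k,n+1}-P^{k,n}|\le|w^n|$ and $|P^{k+1,n}-P^{k,n}|\le|w^k|$. Hence
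\[
\|P^\nu(a,b)-P^\nu(a',b')\|_{L^1}\le C_0(|a-a'|+|b-b'|+2\Delta t),
\]
and the convergence extends to all $a,b$. Also $m^\nu(t)=m^\nu(0)\vee P^\nu(0,t)$, and $m^\nu(0)\to m_0$ a.e.

The translates by $h_\nu$ of a sequence converging in $L^1_{\rm loc}$ have the same limit. So by (F2) the numerical flux converges to $f(u,m)$, and summation by parts in \eqref{scheme} gives (CL). The bounds follow from Proposition~\ref{bounds}.
\end{proof}

\section{Shock Conditions and Generalised Solutions}\label{s3}
In this section $u,m,P$ are the limits of Proposition~\ref{limits}.

\subsection{Time slices}
Let $\Theta^\nu_x(t)$ be the variation of $u^\nu(\cdot,x)$ on $[0,t]$. By Proposition~\ref{bounds}(c), $\int\Theta^\nu_x(t)\,dx\le C_0t$. Apply Fatou's lemma to $\sum_{T\ge1}2^{-T}\Theta_x^\nu(T)$ and then Helly's theorem. For a.e.\ $x$ we find a subsequence, depending on $x$, along which $\Theta^\nu_x$ converges pointwise to a finite non-decreasing function $\Theta_x$. For a.e.\ $x$ and all rational $a\le t\le b$ we obtain
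\begin{equation}\label{slice}
0\le P(a,b,x)-u(t,x)\le\Theta_x(b)-\Theta_x(a),\qquad m(b,x)=m(a,x)\vee P(a,b,x).
\end{equation}

In particular $u(\cdot,x)$ has locally bounded variation on the rationals. The functions $m(\cdot,x)$, $P(a,\cdot,x)$ and $P(\cdot,b,x)$ are monotone there. By continuity in $L^1$, their right limits along the rationals are representatives of the same functions of $(t,x)$, and we use these to define traces. Together with \eqref{est}, this proves (RE).

For $t>0$ we define the \emph{peak}
\[
p(t,x)=\inf\{P(a,b,x):\ a<t<b,\ a,b\text{ rational}\}.
\]
By \eqref{slice},
\begin{equation}\label{peak}
p\ge u^-\vee u^+,\qquad m^+=m^-\vee p,\qquad p(t,x)=u^+(t,x)\ \text{ if }\Theta_x\text{ is continuous at }t.
\end{equation}

\begin{prop}\label{propME}
Condition (ME') holds.
\end{prop}
\begin{proof}
Let $t>0$ be a continuity point of $\Theta_x$ in the support of $\partial_tm(\cdot,x)$. For rational $a<t<b$ we have $m(b,x)>m(a,x)$, so $m(b,x)=P(a,b,x)$ by \eqref{slice}. Letting $a,b\to t$ gives $m^+=p=u^+$ at $t$. Only countably many points of the support have been left out.
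\end{proof}

\subsection{Moving shocks}
The next lemma applies the window inequality with one end of the window fixed. The memory is then frozen at that end, so the error it produces cannot concentrate on a moving shock.

\begin{lemma}\label{envelope}
Let $\kappa\in[0,1]$, and let $a,b>0$ be rational. Consider either
\begin{itemize}
\item[(i)] $v(t,x)=P(a,t,x)\vee\kappa$ and $\mu(x)=m(a,x)$, on $\Omega=(a,\infty)\times\R$; or
\item[(ii)] $v(t,x)=P(t,b,x)\vee\kappa$ and $\mu(x)=m(b,x)$, on $\Omega=(0,b)\times\R$.
\end{itemize}
Then, for all $0\le\phi\in C^1_c(\Omega)$,
\begin{equation}\label{sub}
-\iint\big(v\,\partial_t\phi+f(v,\mu)\,\partial_x\phi\big)\,dx\,dt\le C\sup_x\int\phi(t,x)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
In case (i) let $k=\lfloor a/\Delta t\rfloor$ and $V^n=P^{k,n}\vee\kappa$ for $n\ge k$. By \eqref{win} and (H1),
\[
P^{k,n+1}\le P^{k+1,n+1}+|w^k|\le H[V^n,m^k]+|w^k|.
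\]
In case (ii) let $k=\lfloor b/\Delta t\rfloor$ and $V^n=P^{n,k}\vee\kappa$ for $n\le k$. For $n<k$ we have
\[
P^{n+1,k}\le P^{n+1,k+1}\le H[V^n,m^k].
\]
In both cases $H[V^n,m^k]\ge H[\kappa,m^k]$, so (H3) yields
\[
V^{n+1}_j\le H[V^n,m^k]_j+\lambda\theta_j,\qquad
\theta_j=\frac{|w^k_j|}\lambda+L\big(|m^k_{j+1}-m^k_j|+|m^k_j-m^k_{j-1}|\big).
\]
Here $\theta_j$ does not depend on $n$, and $\sum_j\theta_j\le C$. Multiply by $h\,\phi(n\Delta t,jh)$ and sum. The error term is
\[
\sum_j\theta_j\sum_n\phi(n\Delta t,jh)\,\Delta t\le C\sup_x\int\phi\,dt+o(1).
\]
After summation by parts, the other terms converge to the left-hand side of \eqref{sub} by Proposition~\ref{limits}.
\end{proof}

\begin{prop}\label{propSH}
Condition (SH') holds, with $p$ equal to the peak.
\end{prop}
\begin{proof}
Fix the curve $\tau$. We apply Lemma~\ref{trace} to $\pm(u,f(u,m))$, and to \eqref{sub} for all rational $a,b,\kappa$. Fix $x$ outside the resulting null set, and put $t=\tau(x)$ and $\omega=\tau'(x)$. The conservation law gives $\Lambda(u^-,m^-)=\Lambda(u^+,m^+)=:\ell$.

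For rational $a<t$, case (i) gives
\[
\Lambda\big(P(a,t+,x)\vee\kappa,\,m(a,x)\big)\le\Lambda\big(P(a,t-,x)\vee\kappa,\,m(a,x)\big).
\]
Let $a\uparrow t$. Then $m(a,x)\to m^-$ and $P(a,t+,x)\to p$. Moreover $P(a,t-,x)\to u^-$, because by \eqref{slice} it differs from $u(a,x)$ by at most $\Theta_x(t-)-\Theta_x(a)$. By continuity in $\kappa$ we conclude that
\begin{equation}\label{up}
\Lambda(p,m^-)\le\Lambda(\kappa,m^-)\qquad\text{for }\kappa\in[u^-,p].
\end{equation}

In case (ii) we let $b\downarrow t$. Now $m(b,x)\to m^+$, $P(t-,b,x)\to p$ and $P(t+,b,x)\to u^+$. Hence
\begin{equation}\label{down}
\Lambda(\kappa,m^+)\le\Lambda(p,m^+)\qquad\text{for }\kappa\in[u^+,p].
\end{equation}

Since $m^+=m^-\vee p$, we have $f(p,m^-)=f(p,m^+)$. Taking $\kappa=u^+$ in \eqref{down} and $\kappa=u^-$ in \eqref{up}, we get
\[
\ell\le\Lambda(p,m^+)=\Lambda(p,m^-)\le\ell.
\]
So \eqref{up} and \eqref{down} are the two inequalities in \eqref{O}. The remaining requirements are in \eqref{peak}.
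\end{proof}

\subsection{Existence of generalised solutions}
The last condition follows by the argument of Barles and Souganidis \cite{BS}, once the discrete memory is controlled locally uniformly.

\begin{prop}\label{propVI}
Condition (VI) holds.
\end{prop}
\begin{proof}
Let $W-\psi$ have a local maximum at $(t_0,x_0)\in R$. We may assume that it is strict. Choose a rational $b'\in(t_0,b)$ and points $x_1<x_0<x_2$ of $J$ such that $m^\nu(b',x_i)\to m(b',x_i)\le c_2$. Induction on Proposition~\ref{bounds}(a) shows that
\[
\max_{j_1\le j\le j_2}m^n_j\le m^n_{j_1}\vee m^n_{j_2}\vee\max_{j_1\le j\le j_2}m^0_j.
\]
Since $c_1\le m_0\le c_2$ in $J$, we obtain $c_1\le m^\nu\le c_2+o(1)$ uniformly on $[0,b']\times[x_1,x_2]$.

Define discrete primitives by $W^0_0=W(0,0)$, $W^n_{j+1}-W^n_j=hu^n_j$ and
\[
W^{n+1}_{j+1}=W^n_{j+1}-\Delta t\,\mF\Big(\frac{W^n_{j+1}-W^n_j}h,m^n_j;\frac{W^n_{j+2}-W^n_{j+1}}h,m^n_{j+1}\Big).
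\]
They converge locally uniformly to $W$. Extend $\mF$ by truncating $u,u'$ to $[0,1]$. Then the right-hand side is non-decreasing in $W^n_j,W^n_{j+1},W^n_{j+2}$, and it commutes with the addition of constants.

The difference between the discrete primitive and $\psi$ has local maxima at nodes $(n+1,j+1)$ converging to $(t_0,x_0)$. By monotonicity, at these nodes the formula holds for $\psi$ with the sign $\le$. Therefore
\[
\partial_t\psi+\mF(\partial_x\psi,m^n_j;\partial_x\psi,m^n_{j+1})\le o(1),
\]
where the derivatives are taken at $(t_0,x_0)$. By (F2), the flux term is at least $\min_{c_1\le\mu\le c_2}f(\partial_x\psi,\mu)-o(1)$. Local minima are treated in the same way.
\end{proof}

Propositions~\ref{limits}, \ref{propME}, \ref{propSH} and \ref{propVI}, together with Remark~\ref{exists}, give the first existence result.

\begin{thm}[\textbf{Existence of Generalised Solutions}]\label{thmgen}
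Assume (f1), (f2) and \eqref{data}. For every numerical flux satisfying (F1)--(F3) and every sequence $h_\nu\to0$, a subsequence of the solutions of \eqref{scheme} converges in $L^1_{\rm loc}(\R)$, at every time, to a generalised solution satisfying \eqref{est}. In particular, a global generalised solution exists.
\end{thm}

When $\rho\equiv0$, the same proof covers the viscous approximation.

\begin{cor}[\textbf{Vanishing Viscosity}]\label{visc}
Assume in addition that $\rho\equiv0$, and let $u_0^\eps,m_0^\eps$ be the mollifications of the data at scale $\eps$. The problem
\[
\partial_tu+\partial_xf(u,m)=\eps\,\partial_x^2u,\qquad m(t,x)=m_0^\eps(x)\vee\max_{s\le t}u(s,x),\qquad u(0)=u_0^\eps,
\]
has a unique continuous $\mS$-valued distributional solution. Every sequence $\eps\to0$ has a subsequence along which these solutions converge in $L^1_{\rm loc}$ to a generalised solution with $m\le\bar m$.
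\end{cor}
\begin{proof}
Use the scheme with the mollified data and the flux $\mF-\frac\eps h(u'-u)$. This flux satisfies (F1)--(F3), with $L_i$ replaced by $L_i+\eps/h$. The size of the numerical flux and of its Lipschitz constants was used above only in three ways, which we check.

First, $C_0$ is independent of $\eps$ and $h$, because $\eps\|(u_0^\eps)''\|_{L^1}\le C\TV(u_0)$.

Second, the sequence $Z$ of Lemma~\ref{window} is still bounded. Indeed $Z_i\le Z_j+C_0$ for $i>j$. The viscous term telescopes, so the averages of $Z$ over long blocks are bounded by $\sup|\mF|+o(1)$. Comparing $Z_j$ with blocks on either side gives $|Z_j|\le\sup|\mF|+C_0$. In particular,
\begin{equation}\label{grad}
\eps\,|P^{k,n}_{j+1}-P^{k,n}_j|\le Ch.
\end{equation}

Third, consistency holds as $\eps,h\to0$. In (CL) and \eqref{sub}, the viscous part of the flux is bounded by \eqref{grad} and tends to zero in distributions, hence weakly$^*$ in $L^\infty$. In Proposition~\ref{propVI} it is $O(\eps)$. So Theorem~\ref{thmgen} holds along every sequence $(\eps,h)\to(0,0)$.

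Now fix $\eps$ and let $h\to0$. By \eqref{grad} with $k=n$ and Proposition~\ref{bounds}(c), the discrete solutions converge locally uniformly, along a subsequence. The running maxima then converge as well, so the limit solves the viscous problem. If $d(t)$ is the supremum of the difference of two solutions $u$ on $[0,t]\times\R$, Duhamel's formula gives $d(t)\le C\sqrt{t/\eps}\,d(t)$. Uniqueness follows by iteration in time.

Finally, choose $h(\eps)\le\eps$ so that the discrete and viscous solutions differ by less than $\eps$ on $[0,1/\eps]\times[-1/\eps,1/\eps]$. The two families then have the same limits.
\end{proof}

\section{Identification of the Memory}\label{s4}
We first show that overshoots are the only source of a difference between $m$ and $\widehat m$. Let $O_x$ be the set of times $t>0$ at which $(t,x)$ is an overshoot.

\begin{prop}\label{formula}
For every generalised solution, a.e.\ $x$ and all $t\ge0$,
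\[
m^+(t,x)=\widehat m(t,x)\vee\sup\{m^+(s,x):\ s\in O_x,\ s\le t\}.
\]
\end{prop}
\begin{proof}
For a.e.\ $x$ we have $m^+(0,x)=m_0(x)$, by continuity in $L^1_{\rm loc}$. An atom of $\partial_tm(\cdot,x)$ outside $O_x$ satisfies $m^-<m^+=m^-\vee u^+$, hence $m^+=u^+$. By (ME'), the measure $\partial_tm(\cdot,x)$ is therefore concentrated on $O_x\cup\{u^+=m^+\}$.

Let $y$ be the right-hand side of the formula, so that $m_0(x)\le y\le m^+(t,x)$. The set $\{s\in(0,t]:m^+(s,x)>y\}$ meets neither $O_x$ nor $\{u^+=m^+\}$, so it has measure zero. On the other hand, its measure is at least $m^+(t,x)-y$. Thus $y=m^+(t,x)$.
\end{proof}

We call \emph{overshoot configuration} a number $\omega$ together with two states $(u^-,m^-)$ and $(u^+,p)$ in $\mS$, such that
\[
m^-\vee u^+<p\le\bar m\qquad\text{and \eqref{O} holds with }m^+=p.
\]
Whether such a configuration exists depends only on the graph of $f$ below the level $\bar m$.

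\begin{lemma}\label{noover}
If (f3) and (f4) hold, there is no overshoot configuration.
\end{lemma}
\begin{proof}
Suppose that there is one. Then $\rho(p)\le u^+<p$. Since $\Lambda(p,m^-)=\Lambda(p,p)$, conditions \eqref{O} give $\Lambda(p,p)=\ell=\Lambda(u^+,p)$. In particular $\omega\ne0$.

Let $\omega>0$. For $m^-\vee u^+<\kappa<p$ we have $\Lambda(\kappa,\kappa)=\Lambda(\kappa,m^-)\ge\ell\ge\Lambda(\kappa,p)$. This means $f(\kappa,\kappa)\le f(\kappa,p)$, contrary to (f3).

Let $\omega<0$. The function $\Lambda(\kappa,p)=\kappa+|\omega|f(\kappa,p)$ attains its maximum over $[u^+,p]$ at both endpoints. By (f4) it is strictly increasing on $[\rho(p),\sigma]$, so $u^+\ge\sigma$. But then it is strictly concave on $[u^+,p]$, which is impossible.
\end{proof}

We can now prove the main result.

\begin{thm}[\textbf{Existence of Entropy Solutions}]\label{thmmain}
Assume (f1), (f2) and \eqref{data}. Assume also that there is no overshoot configuration, as is the case under (f3) and (f4). Then every generalised solution with $m\le\bar m$ is an entropy solution.

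In particular, problem \eqref{eq} has a global entropy solution satisfying \eqref{est}, and all the limits in Theorem~\ref{thmgen} and Corollary~\ref{visc} are entropy solutions.
\end{thm}
\begin{proof}
Consider a $C^1$ curve and a point on it at which (SH') holds. If this point were an overshoot, then $m^+=m^-\vee p$ would force $p=m^+$, and the traces would form an overshoot configuration. Hence $m^+=m^-\vee u^+$.

If $m^+>m^-$, this gives $p=m^+=u^+=u^-\vee u^+$. In any case \eqref{O} remains true when $p$ is lowered to $u^-\vee u^+$. This proves (SH).

By Lemma~\ref{curves}, for a.e.\ $x$ all jumps of $m(\cdot,x)$ lie on a fixed countable family of $C^1$ curves. Thus $O_x$ is empty for a.e.\ $x$, and (ME) follows from Proposition~\ref{formula}. The last assertion follows from Theorem~\ref{thmgen} and Corollary~\ref{visc}.
\end{proof}

The hypothesis cannot be removed from the convergence statement. It is not even enough to assume (f4) together with the non-strict form of (f3).

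\begin{prop}[\textbf{Overshoot in the Limit}]\label{example}
Let $\rho(m)=(m-\frac12)^+$, and for $u\le m$ let
\[
f(u,m)=u\quad\text{if }m\le\tfrac12,\qquad f(u,m)=2m\big(u-m+\tfrac12\big)^+\quad\text{if }m\ge\tfrac12.
\]
Take $u_0=m_0=\mathbf 1_{[-1,0)}$, the upwind flux $\mF=f(u,m)$, $h=1/N$ and $\lambda=1/2$. Every limit as $N\to\infty$ satisfies $\widehat m=0$ and $m>0$ a.e.\ in $\{1<x<t\}$.
\end{prop}
\begin{proof}
Conditions (f1), (f2), (f4) and (F1)--(F3) hold, with $L_1=2$ and $L_2=0$. Moreover $f(\kappa,p)\le f(\kappa,\kappa)=\kappa$. Wherever $f(u,m)=u$, the scheme reads
\begin{equation}\label{lin}
u^{n+1}_j=\tfrac12(u^n_j+u^n_{j-1}).
\end{equation}
Let $S_n$ be binomial with parameters $(n,1/2)$, and put $y^n_j=\mathbb P(S_n>j)$. This sequence solves \eqref{lin} and is non-decreasing in $n$. So $(y,y)$ solves \eqref{scheme} with data $\mathbf 1_{\{j\le-1\}}$. By induction with (H1) and (H2), and by the finite domain of dependence,
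\[
m^n_j\le y^n_j\quad\text{for all }n,j,\qquad u^n_j=y^n_j\quad\text{if }n\le j+N.
\]

\emph{The true memory vanishes for $x>1$.} For $|x|<1$ and $j=\lfloor xN\rfloor$, the law of large numbers gives $m^{2N}_j\ge y^{j+N}_j\to1$. Hence, for $t\ge1$, we have $m=1$ and $u\ge\rho(1)=1/2$ on $(-1,1)$. The total mass is at most $1$, so $u=0$ for $x>1$ and $t\ge1$. For $x>1\ge t$ the same follows from $y^{2N}_{\lfloor xN\rfloor}\to0$.

\emph{The limit memory does not.} For $n\ge2N$ let $z^n_j=y^n_j-y^{n-2N}_{j-N}$, which solves \eqref{lin}. We claim that
\[
u^n_j\ge z^n_j\qquad\text{for }n\ge2N,\quad j\ge(n-1)/2.
\]
For $n=2N$ equality holds. If $j=(n-1)/2$, then $z^n_j=\frac12-\frac12=0$ by symmetry. In the whole range $j\ge(n-1)/2$ we have $m^n_j\le y^n_j\le1/2$, so that $f(u^n_j,m^n_j)=u^n_j$. Thus \eqref{lin} holds for $j\ge(n+1)/2$, and the claim follows by induction.

Now fix $1<x<t$, and take $j=\lfloor xN\rfloor$ and $n=2j-2\lfloor\sqrt N\rfloor$. Then $n\Delta t\to x$. With $\Phi$ the standard normal distribution function, the central limit theorem gives
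\[
m(t,x)\ge\lim_{N\to\infty}z^n_j=\Phi\Big(\sqrt{\tfrac2{x-1}}\Big)-\Phi\Big(\sqrt{\tfrac2x}\Big)>0.\qedhere
\]
\end{proof}

\subsection*{Conclusions}
The Cauchy problem \eqref{eq} has a global solution for large data without monotonicity of the flux, and its memory law can fail only at overshoot shocks. We have not proved uniqueness, so convergence is obtained only along subsequences. For fluxes admitting overshoot configurations we obtain generalised solutions, and we do not know whether a solution with the exact memory law always exists. Models with two bounding curves, as in \cite{Plohr}, are not covered: their memory can be reset inside a window of time, and Lemma~\ref{window} would need a substitute.

\appendix
\section{Traces on Curves}

\begin{lemma}\label{trace}
Let $\Omega=(a,b)\times\R$ with $0\le a<b\le\infty$. Let $v,q\in L^\infty(\Omega)$ have one-sided limits in time for a.e.\ $x$, and assume that
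\[
-\iint(v\,\partial_t\phi+q\,\partial_x\phi)\,dx\,dt\le C\sup_x\int\phi\,dt\qquad\text{for all }0\le\phi\in C^1_c(\Omega).
\]
If $\tau$ is of class $C^1$ on an open interval, then $v^+-\tau'q^+\le v^--\tau'q^-$ at $(\tau(x),x)$, for a.e.\ $x$ with $a<\tau(x)<b$.
\end{lemma}
\begin{proof}
Take $\phi=\chi(x)\,\eta((t-\tau(x))/\delta)$. Here $0\le\chi\in C^1_c(\{a<\tau<b\})$ and $0\le\eta\in C^1_c(-1,1)$, with $\eta(0)=1$. The right-hand side and the term containing $\chi'$ are $O(\delta)$. By dominated convergence, the remaining terms tend to
\[
\int\chi\,\big(v^+-v^--\tau'(q^+-q^-)\big)\,dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{curves}
Let $m\in BV_{\rm loc}(Q)$. There are countably many $C^1$ graphs $t=\tau_i(x)$ which, for a.e.\ $x$, contain all jump points of $m(\cdot,x)$.
\end{lemma}
\begin{proof}
By \cite[Theorems 3.78 and 3.108]{AFP}, the jump set $J_m$ is covered by countably many $C^1$ curves up to an $\mathcal H^1$-null set, and for a.e.\ $x$ the jump points of $m(\cdot,x)$ belong to $J_m$. The null set has a negligible projection on the $x$-axis. By Sard's theorem, so does the set of points where one of the curves is tangent to the $t$-direction. Near every other point, the curves are $C^1$ graphs over $x$.
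\end{proof}

\end{document}
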